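\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsfonts}
\usepackage{tikz}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\complex}{\mathbb{C}}
\newcommand{\disk}{\mathbb{D}}
\newcommand{\integers}{\mathbb{Z}}
\newcommand{\rhp}{\mathbb{H}_r}
\newcommand{\classS}{\mathcal{S}}
\newcommand{\classB}{\mathcal{B}}
\newcommand{\Julia}{\mathcal{J}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Small Julia sets with two singular values]
{Julia sets with two singular values and dimension near one}
\author{Claude}
\date{Autonomous unpublished manuscript}


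\begin{abstract}
We construct a transcendental entire function $f$ with two singular values
such that the Hausdorff dimension of the Julia set of $\lambda f$ tends to
$1$ as $\lambda\to0$. This gives a short proof of the theorem of Albrecht and
Bishop that Julia sets in the Speiser class can have dimension arbitrarily
close to $1$, and it lowers the number of singular values from three to two.
No quasiconformal maps are used.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $f$ be a transcendental entire function. Its Julia set $\Julia(f)$
consists of the points near which the iterates of $f$ fail to be a normal
family. By a theorem of Baker \cite{Baker}, $\Julia(f)$ always contains a
non-degenerate continuum, so its Hausdorff dimension satisfies
$\dim\Julia(f)\geq1$. The most familiar examples lie at the other extreme:
McMullen \cite{McMullen} showed that $\dim\Julia(\lambda e^z)=2$ for all
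$\lambda\neq0$. Every value in $(1,2)$ was realized by Stallard
\cite{Stallard4}, and the value $1$ by Bishop \cite{Bishop-dim1}.

Write $S(f)$ for the singular set of $f$, the closure of the set of critical
and finite asymptotic values. The function $f$ belongs to the
Eremenko--Lyubich class $\classB$ if $S(f)$ is bounded, and to the Speiser
class $\classS$ if $S(f)$ is finite. In $\classB$ the dimension always
exceeds $1$ \cite{Stallard2}, and it equals $2$ when $f$ has finite order
\cite{Baranski}, \cite{Schubert}. Albrecht and Bishop \cite{AB} proved that
it can nevertheless be arbitrarily close to $1$ in $\classS$. Their examples
have three singular values, and they asked whether two are enough. We give a
new proof of their theorem, which also answers this question.

\begin{thm}\label{main thm}
There is a transcendental entire function $f$ with $S(f)=\{0,1\}$ such that
$\dim\Julia(\lambda f)\to1$ as $\lambda\to0$. In particular,
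\[
\inf\{\dim\Julia(g):g\in\classS\}=1 .
\]
\end{thm}

Two singular values is the least possible number, since a transcendental
entire function with only one is conjugate to some $\lambda e^z$.

The proof in \cite{AB} uses Bishop's quasiconformal folding
\cite{Bishop-folding}, as does the recent work of Fu and Su \cite{FuSu} on
escaping sets in $\classS$. In that approach one draws a graph in the plane,
arranges that all its edges have comparable conformal lengths, and then shows
that a quasiconformal correction map is bi-Lipschitz near the Julia set. We
omit all three steps by starting from the Riemann surface of $f^{-1}$. It is a
slit plane with disks attached, and its singular values can be read off from
the definition. Only rough information about the uniformizing map is needed,
and this comes from Koebe's $\frac14$-theorem and Teichm\"uller's theorem on
ring domains.

Here is the plan. Our function comes with a conformal map $\psi$ from the
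right half-plane $\rhp$ onto the tract $\{|f|>1\}$, such that
$f\circ\psi=\exp$ and $\psi$ omits $(-\infty,0]$. Let $\Psi=\Log\psi$, where
$\Log$ is the principal branch. We prove two estimates for every $t>1$. First,
$\Psi(\{\Real w\geq1\})$ has a countable cover by sets $B_i$ of diameter at
most $1$ with
\begin{equation}\label{first cover}
\sum_i\diam(B_i)^t<\infty .
\end{equation}
Second, there is an $L\geq1$ such that every convex set
$B\subset\{\Real w\geq L\}$ of diameter at most $1$ satisfies
\begin{equation}\label{contraction}
\sum_{j\in\integers}\diam\big(\Psi(B+2\pi ij)\big)^t\leq\tfrac12\diam(B)^t .
\end{equation}
The surface depends only on a sequence of integers $d_n$, the multiplicities
of the zeros of $f$. Estimate \eqref{first cover} requires $(\log d_n)/n$ to
tend to zero fast enough, while \eqref{contraction} requires
$\sum(\log d_n)^{-t}<\infty$. Both hold when $\log d_n$ is about
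$ne^{-\sqrt{\log n}}$.

Several of the ideas come from earlier work. The scheme of one initial cover
followed by a contraction is that of \cite{AB}. So is the underlying picture,
in which long narrow channels join a thin tract to a large region where $f$ is
close to an asymptotic value. Our disks resemble the D-components of
\cite{Bishop-folding}. The use of Koebe's theorem in logarithmic coordinates
is due to Eremenko and Lyubich \cite{EL}. The limit $\lambda\to0$ was used for
the non-escaping part of the Julia set by Urba\'nski and Zdunik \cite{UZ} and
by Bergweiler, Cui and Wang \cite{BCW}. Entire functions are built from slit
planes, with a different gluing, in the MacLane--Vinberg method (see
\cite{EY}), and testing the type of a surface by Dirichlet integrals is
classical.

We write $a\lesssim b$ or $a=O(b)$ if $a\leq Cb$ for a constant $C$ that
depends at most on $t$.

\section{The two estimates bound the dimension}\label{reduction}

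\begin{lem}\label{dimension lemma}
Suppose $f$ and $\psi$ are as described above, and that \eqref{first cover}
and \eqref{contraction} hold for some $t>1$. Then
$\dim\Julia(\lambda f)\leq t$ for all sufficiently small $\lambda\neq0$.
\end{lem}

\begin{proof}
Suppose $|\lambda|\leq e^{-L}$ and $|\lambda f|<1$ on the unit disk $\disk$.
By Montel's theorem, $J=\Julia(\lambda f)$ does not meet $\disk$. If $z\in J$,
then $\lambda f(z)\in J$, so $|f(z)|\geq e^L$. Hence $z=\psi(w)$ for some $w$
with $\Real w\geq L$ and $\lambda e^w\in J$. Fix a value of $\log\lambda$. We
have shown that $E=\Log J$ is well defined, that it lies in both
$\{\Real w\geq0\}$ and $\Psi(\{\Real w\geq1\})$, and that
\[
E\subset\bigcup_{j\in\integers}\Psi(E-\log\lambda+2\pi ij).
\]

Take any cover of $E$ by sets $B_i$ of diameter at most $1$. We may replace
$B_i$ by the convex hull of $B_i\cap E$, so that \eqref{contraction} applies
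to $B_i-\log\lambda$. The sets $\Psi(B_i-\log\lambda+2\pi ij)$ then form a new
cover of $E$. Their diameters are at most $1$, and the sum of the $t$-th
powers of the diameters has been at least halved. Starting from
\eqref{first cover} and repeating, we make this sum as small as we like. Thus
$\dim J=\dim E\leq t$.
\end{proof}

\section{The Riemann surface}\label{surface}

Let $\ell(x)=xe^{-\sqrt{\log x}}$. Then $\ell(e)=1$ and
$\frac12e^{-\sqrt{\log x}}\leq\ell'(x)\leq1$ for $x\geq e$. For $n\geq0$ set
\[
\ell_n=\ell(n+3),\qquad d_n=2\lfloor e^{\ell_n}\rfloor,\qquad
b_n=\pi d_0+2\pi(d_1+\dots+d_n).
\]
Each $b_n$ is a multiple of $2\pi$, and
\begin{equation}\label{sequence}
1\leq\ell_n\leq n+3,\qquad 0\leq\ell_{n+1}-\ell_n\leq1,\qquad
e^{\ell_n}\leq d_n\leq2e^{\ell_n}.
\end{equation}
With $\eta=\frac12e^{-\sqrt{\log(n+3)}}$ we have
$\ell_k\leq\ell_n-\eta(n-k)$ for $k\leq n$. Summing a geometric series gives
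\begin{equation}\label{b bound}
b_n\lesssim d_n/\eta\lesssim\ell_nd_n .
\end{equation}

Let $P=\{\pm ib_n:n\geq0\}$, and let $\Omega$ be the $w$-plane with a
horizontal ray removed to the left of each point of $P$:
\[
\Omega=\complex\setminus\{p-x:p\in P,\ x\geq0\}.
\]
The rays cut the open left half-plane into half-strips $H_n$,
$n\in\integers$. We number them upwards, with $H_0$ the one that meets the
real axis. Thus $H_n$ has height $2\pi d_{|n|}$, and for $n\geq1$ its corners
are $ib_{n-1}$ and $ib_n$. See Figure \ref{comb}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.85]
\fill[gray!25] (0,1.3) arc (90:-90:1.3) -- (0,-2.7) arc (-90:90:2.7) -- cycle;
\fill[gray!25] (-5,1.3) rectangle (0,2.7);
\fill[gray!25] (-5,-2.7) rectangle (0,-1.3);
\draw[dashed] (0,-3.1)--(0,3.1);
\foreach \y in {-2.7,-1.3,-.4,.4,1.3,2.7}
  {\draw[thick] (-5,\y)--(0,\y); \filldraw[fill=white] (0,\y) circle (2pt);}
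\node at (-2.3,0) {$H_0$};
\node at (-2.3,.85) {$H_1$};
\node at (-2.3,2) {$H_2$};
\node at (-2.3,-.85) {$H_{-1}$};
\node at (-2.3,-2) {$H_{-2}$};
\node[right] at (0,.4) {$ib_0$};
\node[above right] at (0,1.3) {$ib_1$};
\node[above right] at (0,2.7) {$ib_2$};
\draw[<->] (-4.2,1.35)--(-4.2,2.65);
\end{tikzpicture}
\caption{\label{comb}
The slit plane $\Omega$. The top of each half-strip is sewn to its own bottom.
The shaded set becomes the piece $X_2$ of Section \ref{dirichlet}.}
\end{figure}

We sew the top edge of each $H_n$ to its bottom edge and add a point at the
left end. More formally, if $p_n$ is the lower corner of $H_n$, then
\[
u=\exp\big((w-p_n)/d_{|n|}\big)
\]
maps $H_n$ conformally onto $\disk\setminus[0,1)$. We use this map to attach a
copy $\disk_n$ of the unit disk to $\Omega$. Doing so for every $n$ produces a
non-compact Riemann surface $X$. It is simply connected by van Kampen's
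theorem, because $\Omega$ is simply connected and each disk meets it in a
connected set. Since $e^{p_n}=1$, the formulas
\[
F=e^w\ \text{ on }\Omega,\qquad F=u^{d_{|n|}}\ \text{ on }\disk_n
\]
define a holomorphic function on $X$.

\begin{lem}\label{covering}
$F$ is a covering map over $\complex\setminus\{0,1\}$.
\end{lem}

\begin{proof}
The preimage of $\{|z|>1\}$ is $\rhp$, where $F=\exp$. The preimage of
$\disk\setminus\{0\}$ is the union of the punctured disks, on each of which
$F$ is a power. The preimage of $\complex\setminus[0,\infty)$ is the union of
the strips $\{2\pi j<\Imag w<2\pi(j+1)\}\subset\Omega$, each of which is
mapped bijectively. So $F$ is a covering over three open sets whose union is
$\complex\setminus\{0,1\}$.
\end{proof}

Complex conjugation on $\Omega$ extends to an anticonformal involution of $X$,
given by $u\mapsto\bar u$ from $\disk_n$ to $\disk_{-n}$. Its fixed set is an
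open arc, made up of the real axis of $\Omega$ and the radius $[0,1)$ of
$\disk_0$.

\section{Dirichlet integrals on $X$}\label{dirichlet}

We use two locally Lipschitz functions on $X$ as rough coordinates. The first
measures closeness to $P$. The distance $\rho(w)=\dist(w,P)$ takes the same
value at points that are sewn together, so
\[
A=\max(0,-\log\rho)
\]
extends from $\Omega$ to $X$.

The second counts the disks. Put $b_{-1}=0$, and divide $X$ into the pieces
\[
X_n=\disk_n\cup\disk_{-n}\cup
\{w\in\Omega:\Real w\geq0,\ b_{n-1}\leq|w|\leq b_n\},\qquad n\geq0 .
\]
Let $U=0$ on $X_0$. For $n\geq1$ define $U$ on $X_n$ by
\[
U=n-1+\frac{|w|-b_{n-1}}{2\pi d_n}\ \text{ if }\Real w\geq0,\qquad
U=n-\frac12+\frac{\Arg(1-u)}\pi\ \text{ on }\disk_n,
\]
and by symmetry on $\disk_{-n}$. At the point $w=i(b_{n-1}+d_n\theta)$, where
$u=e^{i\theta}$ and $0<\theta<2\pi$, both formulas give $n-1+\theta/2\pi$.
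Thus $U$ is continuous, and $n-1\leq U\leq n$ on $X_n$.

Dirichlet integrals are conformally invariant, so we may compute them in
either coordinate, $w$ or $u$.

\begin{lem}\label{one piece}
For $n\geq0$ and $s\geq1$,
\[
\int_{X_n\cap\{A\leq s\}}\big(|\nabla A|^2+|\nabla U|^2\big)\lesssim s+\ell_n .
\]
\end{lem}

\begin{proof}
The gradient of $A$ contributes only on the annuli $e^{-s}\leq|w-p|\leq1$
about the corners $p$ of $H_{\pm n}$. There are at most four of these, and
each contributes at most $2\pi s$.

For $U$ we may assume $n\geq1$. The part of $X_n$ in the right half-plane has
area at most $2\pi^2b_nd_n$, and $|\nabla U|=1/(2\pi d_n)$ there. By
\eqref{b bound}, it contributes $O(b_n/d_n)=O(\ell_n)$. On $\disk_{\pm n}$ we
have $|\nabla U|=1/(\pi|1-u|)$. If $|1-u|\leq\frac12$, then
$\rho\leq d_n|\Log u|\leq2d_n|1-u|$. Hence $A\leq s$ implies
$e^{-s}/(2d_n)\leq|1-u|\leq2$, and each disk contributes
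$O(\log(4d_ne^s))=O(s+\ell_n)$.
\end{proof}

For an integer $m\geq0$, let $R_m=\max(A,|U-m|)$. Each set $\{R_m\leq r\}$ is
compact, since it is closed and lies in finitely many of the compact sets
$X_n\cap\{A\leq r\}$.

\begin{lem}\label{test function}
If $s\geq\ell_m$ and $r\geq2s$, there is a compactly supported Lipschitz
function $v$ on $X$ such that $v=1$ on $\{R_m\leq s\}$, $v=0$ on
$\{R_m\geq r\}$, and
\[
\int_X|\nabla v|^2\lesssim\frac1{\log(r/s)} .
\]
\end{lem}

\begin{proof}
Suppose $\sigma\geq\ell_m$. The set $\{R_m\leq2\sigma\}$ meets $X_n$ only if
$|n-m|\leq2\sigma+1$. There are $O(\sigma)$ such $n$, and they satisfy
$\ell_n\leq4\sigma$ by \eqref{sequence}. So Lemma \ref{one piece} gives
$\int_{\{R_m\leq2\sigma\}}|\nabla R_m|^2\lesssim\sigma^2$, and therefore
\[
\int_{\{\sigma\leq R_m\leq2\sigma\}}|\nabla\log R_m|^2\lesssim1 .
\]
The set $\{s\leq R_m\leq r\}$ is covered by $O(\log(r/s))$ of these shells.
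Take $v=\log(r/R_m)/\log(r/s)$ on this set, and extend it by $1$ and $0$.
\end{proof}

\section{The definition of $f$}\label{define f}

\begin{lem}\label{parabolic}
$X$ is conformally equivalent to the plane.
\end{lem}

\begin{proof}
If not, the uniformization theorem identifies $X$ with the unit disk. Apply
Lemma \ref{test function} with $m=0$, $s=1+\ell_0$ and $r\to\infty$. This
gives compactly supported functions $v$ that equal $1$ on a fixed non-empty
open set and whose Dirichlet integrals tend to zero. That contradicts the
Poincar\'e inequality $\int_\disk v^2\lesssim\int_\disk|\nabla v|^2$.
\end{proof}

Let $\Phi:X\to\complex$ be a conformal bijection. It carries the involution of
$X$ to an anticonformal involution of the plane, which must be reflection in a
line. After composing with an affine map, we may assume that this line is
$\reals$, that the radius $[0,1)$ of $\disk_0$ is mapped onto $(-\infty,0]$,
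and that the real axis of $\Omega$ is mapped onto $(0,\infty)$. Define
\[
f=F\circ\Phi^{-1},\qquad\psi=\Phi|_\Omega,\qquad\Psi=\Log\psi .
\]

The function $f$ is entire, and it is transcendental because it has infinitely
many isolated zeros. These zeros are multiple, and $f\to1$ along the negative
real axis. With Lemma \ref{covering} this shows $S(f)=\{0,1\}$. The map $\psi$
is univalent on $\Omega$, omits $(-\infty,0]$, and sends $\rhp$ onto
$\{|f|>1\}$. It satisfies $f\circ\psi=\exp$ and
$\psi(\bar w)=\overline{\psi(w)}$. So we are in the setting of Section
\ref{intro}, and it remains to prove the two estimates.

\section{Proof of (\ref{first cover}): the tract is thin}\label{thin}

We recall two facts about a ring domain from \cite[Chapter 4]{Ahlfors}. Its
modulus $M$ is the extremal distance between its boundary components. First,
$M\geq1/\int|\nabla v|^2$ for every Lipschitz function $v$ that equals $0$ on
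one boundary component and $1$ on the other. Second, Teichm\"uller's theorem
says that if the ring separates two points $z,z'$ from $0$ and $\infty$, then
$M\leq\Lambda(|z|/|z-z'|)$. Here $\Lambda(x)$ is the modulus of
$\complex\setminus([-1,0]\cup[x,\infty))$. It tends to $0$ as $x\to0$ and
satisfies $e^{2\pi\Lambda(x)}\leq16(x+1)$. Consequently, if $M\geq M_0>0$,
then $|z|/|z-z'|$ is bounded away from zero and
\begin{equation}\label{teich}
|z-z'|\leq C(M_0)\,e^{-2\pi M}|z| .
\end{equation}

\begin{lem}\label{holder}
There is an $\epsilon>0$ with the following property. Suppose
$\ell_m\leq s\leq m/2$, and let
\[
Y(m,s)=\{w:\Real w\geq1,\ |U(w)-m|\leq s\}.
\]
Then $|\psi(w)-\psi(w')|\lesssim(s/m)^\epsilon|\psi(w)|$ for all
$w,w'\in Y(m,s)$.
\end{lem}

\begin{proof}
The set $Y=Y(m,s)$ has the form $\{\Real w\geq1,\ r_1\leq|w|\leq r_2\}$ with
$1<r_1<r_2$, so it is a closed Jordan region. We have $A=0$ on $Y$, and hence
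$R_m\leq s$ there. On $\disk_0$ we have $U=0$, and hence $R_m\geq m$. Let $v$
be given by Lemma \ref{test function} with $r=m$. Then $v\circ\Phi^{-1}$
equals $1$ on $\psi(Y)$ and $0$ on $(-\infty,0]$. The ring between these two
sets therefore has modulus at least $c\log(m/s)\geq c\log2$, for an absolute
constant $c>0$. Now apply \eqref{teich}, and take $\epsilon=2\pi c$.
\end{proof}

\begin{proof}[Proof of \eqref{first cover}]
For large $k$, let
\[
T_k=\{w:\Real w\geq1,\ 2^k\leq U(w)\leq2^{k+1}\},\qquad
\theta_k=e^{-\epsilon\sqrt{k\log2}} .
\]
We claim that $\Psi(T_k)$ lies in a rectangle of length $O(1)$ and height
$O(\theta_k)$.

Since $T_k\subset Y(2^{k+1},2^k)$, Lemma \ref{holder} gives
$|\psi(w')|\lesssim|\psi(w)|$ for all $w,w'\in T_k$. This bounds the length.
Given $w\in T_k$, choose an integer $m\geq2^k$ with $|U(w)-m|\leq1$. Both $w$
and $|w|$ belong to $Y(m,\ell_m)$, so the same lemma gives
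\[
\left|\frac{\psi(w)}{\psi(|w|)}-1\right|
\lesssim\Big(\frac{\ell_m}m\Big)^\epsilon\lesssim\theta_k .
\]
As $\psi(|w|)$ is positive, $|\Imag\Psi(w)|\lesssim\theta_k$. This proves the
claim.

Cover the rectangle by $O(1/\theta_k)$ squares of diameter $\theta_k$. The sum
of the $t$-th powers of the diameters, over all large $k$, is
$O(\sum_k\theta_k^{t-1})$, which is finite. The rest of $\{\Real w\geq1\}$
lies in a compact subset of $\Omega$, so finitely many more squares cover its
image.
\end{proof}

\section{Proof of (\ref{contraction}): the inverse branches contract}
\label{contract}

If $g$ is univalent and has no zeros on the disk $D(a,r)$, then Koebe's
$\frac14$-theorem gives
\begin{equation}\label{koebe}
|g'(a)/g(a)|\leq4/r .
\end{equation}
We apply this in two different coordinates on $X$.

\begin{lem}\label{derivative}
Suppose $\Real w\geq e$. Let $\pm ib_n$ be a point of $P$ nearest to $w$, and
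put $\rho=\rho(w)$ and $k=\lfloor n/2\rfloor$. Then
\[
|\Psi'(w)|\leq\frac{8\log\rho}{\rho\,\ell_k} .
\]
\end{lem}

\begin{proof}
By symmetry we may assume the nearest point is $ib_n$. The disk $D(w,\rho)$
lies in $\Omega$, so \eqref{koebe} gives $|\Psi'(w)|\leq4/\rho$. This proves
the lemma if $\log\rho\geq\ell_k/2$. Assume from now on that
$\log\rho<\ell_k/2$.

A path on $X$ that winds counterclockwise about $ib_j$ and reaches the slit
continues by winding about $ib_{j+1}$. This lets us map the quadrant
\[
Q=\{\zeta:\Real\zeta<\ell_k,\ \Imag\zeta>(2k-1)\pi\}
\]
into $X$. For each $j\geq k$, define
\[
\chi(\zeta)=ib_j+e^\zeta\in\Omega\qquad\text{if }\zeta\in Q
\text{ and }|\Imag\zeta-2\pi j|<\pi .
\]
This sends the $j$-th half-strip of $Q$ conformally onto the disk
$D(ib_j,e^{\ell_k})$ minus its slit. These disks are disjoint and meet no
other slits, because $d_j\geq e^{\ell_k}$ for $j\geq k$. Near the line
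$\Imag\zeta=(2j+1)\pi$, the map $\chi$ takes values in $\disk_{j+1}$, and on
both sides of the line it is given by $u=\exp(e^\zeta/d_{j+1})$. So $\chi$
extends holomorphically across the line, which it sends injectively into the
radius $(0,1)$ of $\disk_{j+1}$. Thus $\chi:Q\to X$ is injective and omits the
center of $\disk_0$. In other words, $\Phi\circ\chi$ is univalent and has no
zeros on $Q$.

We have $w=\chi(\zeta)$ for $\zeta=\Log(w-ib_n)+2\pi in$. This point satisfies
\[
\ell_k-\Real\zeta>\frac{\ell_k}2,\qquad
\Imag\zeta-(2k-1)\pi\geq2\pi k+\frac\pi2\geq\frac{\ell_k}2 ,
\]
where we used $n\geq2k$ and $\ell_k\leq k+3$. Hence
$D(\zeta,\ell_k/2)\subset Q$. Since $|\chi'(\zeta)|=\rho$, applying
\eqref{koebe} to $\Phi\circ\chi$ gives $\rho|\Psi'(w)|\leq8/\ell_k$. As
$\log\rho\geq1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of \eqref{contraction}]
Let $L\geq e$, and let $w_j$ be a point of $\overline B+2\pi ij$ at which
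$|\Psi'|$ is largest. Since $B$ is convex, it suffices to show that
$\sum_j|\Psi'(w_j)|^t\leq\frac12$ when $L$ is large.

Assign to each $w_j$ a nearest point of $P$, and consider those $w_j$ assigned
to a fixed point $p=\pm ib_n$. Their imaginary parts differ by at least
$2\pi-1$. So for each integer $q\geq0$, at most two of them satisfy
$q\leq|\Imag(w_j-p)|<q+1$, and these have $\rho(w_j)\geq(L+q)/2$. Fix $\beta$
with $1/t<\beta<1$, and note that $(\log\rho)/\rho\lesssim\rho^{-\beta}$. By
Lemma \ref{derivative}, the points assigned to $p$ contribute at most a
constant times
\[
\ell_{\lfloor n/2\rfloor}^{-t}\sum_{q\geq0}(L+q)^{-\beta t}
\lesssim\ell_{\lfloor n/2\rfloor}^{-t}\,L^{1-\beta t}.
\]
Because $t>1$, the series $\sum_k\ell_k^{-t}$ converges. Summing over $p\in P$
gives $\sum_j|\Psi'(w_j)|^t\lesssim L^{1-\beta t}$, and this tends to zero as
$L\to\infty$.
\end{proof}

Lemma \ref{dimension lemma} now applies for every $t>1$, so
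$\limsup_{\lambda\to0}\dim\Julia(\lambda f)\leq1$. Baker's theorem gives the
lower bound, and $S(\lambda f)=\{0,\lambda\}$. Theorem \ref{main thm} is
proved.

\section{Two consequences}\label{consequences}

A single function $f$ serves for all exponents, and this gives a little more.
Let $I(f)$ be the set of points whose orbits under $f$ tend to infinity.

\begin{cor}
For the function of Theorem \ref{main thm}, $\dim\Julia(\lambda f)$ takes
infinitely many values as $\lambda$ varies, and $\dim I(f)=1$.
\end{cor}

\begin{proof}
The dimension of $\Julia(\lambda f)$ tends to $1$ as $\lambda\to0$, but by
\cite{Stallard2} it never equals $1$. This is the first claim. For
$f\in\classB$ and $\lambda\neq0$, Rempe and Stallard \cite{RS} proved that
$\dim I(f)=\dim I(\lambda f)$, and Eremenko and Lyubich \cite{EL} proved that
$I(\lambda f)\subset\Julia(\lambda f)$. Letting $\lambda\to0$ gives
$\dim I(f)\leq1$. The reverse inequality holds for every transcendental entire
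function \cite[Theorem 9.1]{BR}.
\end{proof}

The first statement shows that the dimension of the Julia set can vary within
a quasiconformal equivalence class in $\classS$, which was also asked in
\cite{AB}. The second was proved by Fu and Su \cite{FuSu} for a function with
at most three singular values. Our argument does not decide whether every
number in $(1,2]$ is the dimension of a Julia set in the Speiser class.

\end{document}
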